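# The Picard group of integer-valued polynomials over Prüfer domains and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $\operatorname{Pic}(\operatorname{Int}(D))$ for every Prüfer domain $D$, and more generally for every Prüfer $v$-multiplication domain. It is the direct sum of $\operatorname{Pic}(D)$ and a free abelian group whose rank we compute. The complement of $\operatorname{Pic}(D)$ is free for every $v$-domain, but not for every integrally closed domain. For arbitrary domains, we extend Spirito's decomposition along Jaffard families to families that need be neither complete nor independent.

## 1. Introduction

Let $D$ be a domain with quotient field $K\ne D$. Put

$$R=\operatorname{Int}(D)=\{f\in K[X]: f(D)\subseteq D\},\qquad \mathcal P(D)=\operatorname{Pic}(R)/\operatorname{Pic}(D).$$

We write $\operatorname{Inv}$ for the group of invertible fractional ideals, and $V(\mathfrak a)$ for the set of primes containing $\mathfrak a$. A prime $P$ *survives* in an overring $T$ if $PT\neq T$. A family of overrings is *locally finite* if each nonzero element of $D$ is a unit in all but finitely many members.

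### Previous results

Gilmer, Heinzer, Lantz and Smith [GHLS] proved that $\operatorname{Pic}(\operatorname{Int}(\mathbb Z))$ is free. For one-dimensional Noetherian domains one has

$$\mathcal P(D)\cong\bigoplus_{M\in\operatorname{Max}(D)}\mathcal P(D_M),\tag{1}$$

and this group is free when $D$ is Dedekind; see Cahen and Chabert [CC, Chapter VIII]. The strongest results I know beyond this setting are Spirito's.

* If $\Theta$ is a Jaffard family, then $\mathcal P(D)\cong\bigoplus_{T\in\Theta}\mathcal P(T)$ [S1, Theorem 4.7]. Such a family is locally finite, consists of flat overrings, and has every nonzero prime surviving in exactly one member.
* The same formula holds for sharp pre-Jaffard families, provided that each $\mathcal P(T)$ is free and $\operatorname{Int}(D)T=\operatorname{Int}(T)$ [S1, Corollary 7.4].
* Consequently, (1) holds and $\mathcal P(D)$ is free under three hypotheses: $D$ is almost Dedekind, $\operatorname{Int}(D)D_M=\operatorname{Int}(D_M)$ for all $M$, and $\operatorname{Max}(D)$ is scattered in the inverse topology [S1, Corollary 7.6].

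The sequel [S2] treats other $D$-algebras, again using Jaffard and pre-Jaffard families. In [S3] it is shown that $\operatorname{Inv}(\operatorname{Int}(D))$ is free for Dedekind $D$.

### New results

For a nonzero fractional ideal $F$, put $F^{-1}=(D:F)$ and $F_v=(F^{-1})^{-1}$. The domain $D$ is a *$v$-domain* if $(FF^{-1})_v=D$ for every nonzero finitely generated $F$. Such domains are integrally closed. They include all Prüfer domains and all completely integrally closed domains [FZ].

**Theorem A.** *If $D$ is a $v$-domain, then $\mathcal P(D)$ is free.*

Example 5 shows that "integrally closed" is not sufficient.

The domain $D$ is a *P-domain* if $D_P$ is a valuation domain whenever $P$ is minimal over an ideal $(D:_Dx)$ with $x\in K$ [MZ]. This class is closed under localization. It contains all Prüfer $v$-multiplication domains, hence all Prüfer, Krull and GCD domains.

Call an ideal $\mathfrak a\subseteq D$ *periodic, of exponent $m\geq1$,* if $x^{2m}-x^m\in\mathfrak a$ for all $x\in D$. Let $\mathcal A(D)$ be the set of proper invertible periodic ideals.

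**Theorem B.** *For every P-domain $D$, in particular for every Prüfer domain,*

$$\operatorname{Pic}(\operatorname{Int}(D))\cong\operatorname{Pic}(D)\oplus\mathbb Z^{(\mathcal A(D))}.$$

This computes the group with none of the three hypotheses of [S1, Corollary 7.6]. The isomorphism is not canonical. In Section 5 we deduce a necessary and sufficient condition for (1), recover that corollary, and show that (1) can fail without scatteredness.

The third theorem concerns arbitrary domains. Recall that a domain $A$ is *seminormal* if it contains every $x$ in its quotient field with $x^2,x^3\in A$.

**Theorem C.** *Let $\Theta$ be a locally finite family of flat overrings with intersection $D$. Assume that:*

*(i) every maximal ideal with finite residue field survives in at most one member of $\Theta$;*

*(ii) every prime $P$ such that $D_P$ is not seminormal survives in exactly one member of $\Theta$.*

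*Then $\operatorname{Int}(D)T=\operatorname{Int}(T)$ for all $T\in\Theta$, and extension of ideals induces an isomorphism*

$$\mathcal P(D)\longrightarrow\bigoplus_{T\in\Theta}\mathcal P(T).$$

Jaffard families satisfy (i) and (ii), so this contains [S1, Theorem 4.7]. It also gives (1) for seminormal Noetherian domains of any dimension. Neither (i) nor (ii) can be omitted.

Several tools are borrowed. Ideals of values, the Vandermonde argument and Fermat polynomials are classical [CC], and the splitting by evaluation appears in [S2]. Periodicity is related to the boundedness conditions of Chabert [Ch], Loper [L] and Rush [Ru]. Nöbeling's theorem was applied to groups of ideals in [HOR] and [S4]. The key new step is a bound on the values of a normalized invertible ideal of $R$ that depends only on polynomial degrees. This bound makes it unnecessary to know the localizations of $R$.

## 2. Normalized ideals and periodic ideals

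Let $A$ be a domain with quotient field $K$, and let $B$ be a ring with $A[X]\subseteq B\subseteq\operatorname{Int}(A)$. Let $U(B)$ be the group of $I\in\operatorname{Inv}(B)$ with $IK=K[X]$. Equivalently, both $I$ and $I^{-1}$ lie in $K[X]$.

For $a\in A$, evaluation $I\mapsto I(a)=\{f(a):f\in I\}$ is a homomorphism $U(B)\to\operatorname{Inv}(A)$. Put

$$U_0(B)=\{I\in U(B):I(0)=A\}.$$

**Lemma 1.**

(a) $\operatorname{Inv}(B)\cong\operatorname{Inv}(A)\oplus U_0(B)\oplus\operatorname{Inv}(K[X])$.

(b) $\operatorname{Pic}(B)\cong\operatorname{Pic}(A)\oplus U_0(B)$, where $\operatorname{Pic}(A)$ is embedded by extension of ideals.

(c) If $I\in U(R)$ and $I(a)=D$ for all $a\in D$, then $I=R$.

*Proof.* Evaluation at $0$ is left inverse to $J\mapsto JB$, so $U(B)=\operatorname{Inv}(A)\oplus U_0(B)$. The map $\operatorname{Inv}(B)\to\operatorname{Inv}(K[X])$ has kernel $U(B)$. Since $K[X]$ is a PID, this map is onto and its target is free. This gives (a).

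If $I\in\operatorname{Inv}(B)$ and $IK=hK[X]$, then $h^{-1}I\in U(B)$. Thus $U(B)$ maps onto $\operatorname{Pic}(B)$. The principal members of $U(B)$ are the ideals $cB$ with $c\in K^\times$. This gives (b).

In (c), both $I$ and $I^{-1}$ consist of integer-valued polynomials, so $I=R$. ∎

From now on we identify $\mathcal P(D)$ with $U_0(R)$.

**Lemma 2.**

(a) An ideal is periodic if and only if it contains $w(D)$ for some monic $w\in\mathbb Z[X]$. Hence products of periodic ideals, and ideals containing a periodic ideal, are periodic.

(b) A prime containing a periodic ideal is maximal and has finite residue field.

(c) For each $n\geq1$ there is a periodic ideal $\mathfrak d_n$ with the following property. If $T$ is an overring of $D$, and $f\in K[X]$ has degree at most $n$ and satisfies $f(D)\subseteq T$, then $\mathfrak d_nf\subseteq T[X]$.

*Proof.* (a) Suppose $w(D)\subseteq\mathfrak a$, and choose $c\in\mathbb Z$ with $w(c)\neq0$ in $\mathbb Z$. The ring $\mathbb Z[X]/(w(c),w)$ is finite, so some $X^m$ with $m\geq1$ is idempotent in it. For each $x\in D$, this ring maps to $D/\mathfrak a$ by $X\mapsto x$. Thus $\mathfrak a$ has exponent $m$. The converse is clear.

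(b) In the quotient domain every element is a root of $X^{2m}-X^m$, so that domain is finite.

(c) Let $w_n=\prod_{0\le i<j\le n}(X^j-X^i)$, and let $\mathfrak d_n$ be the ideal generated by $w_n(D)$. It is periodic by (a). For $x\in D$, Cramer's rule applied to $f(1),f(x),\dots,f(x^n)$ gives $w_n(x)f\in T[X]$. ∎

**Lemma 3.** Let $D$ be integrally closed and $I\in U_0(R)$. There is a finitely generated fractional ideal $C\supseteq D$ such that $C^{-1}$ is periodic and both $I$ and $I^{-1}$ are generated by finitely many polynomials with coefficients in $C$. In particular,

$$I(a)\subseteq C\quad\text{and}\quad I(a)^{-1}\subseteq C\qquad\text{for all }a\in D.$$

*Proof.* Choose generators $f_0,\dots,f_r$ of $I$ and $g_0,\dots,g_s$ of $I^{-1}$. Since $I(0)=D$, we may arrange that $f_0(0)=g_0(0)=1$. Let $C$ be generated by all their coefficients, and let $n\geq1$ bound the degrees of the products $f_ig_j\in R$.

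Let $\nu$ be the valuation of a valuation overring of $D$. Extend it to $K[X]$ by taking the minimum over coefficients; by Gauss's lemma, this extension is additive on products. For $d\in\mathfrak d_n$ we have $df_ig_0\in D[X]$, so $\nu(df_i)+\nu(g_0)\ge0$. Since $g_0(0)=1$, we have $\nu(g_0)\le0$, and hence $\nu(df_i)\geq0$.

As $D$ is the intersection of its valuation overrings, $df_i\in D[X]$. Symmetrically, $dg_j\in D[X]$. Thus $\mathfrak d_n\subseteq C^{-1}$. ∎

## 3. Freeness

We use two classical theorems.

* **Lorenzen** (see [Da]). Every abelian lattice-ordered group is a subdirect product of totally ordered groups. In particular, for $n\ge1$, the inequality $nx\geq ny$ implies $x\ge y$, and $n(x\vee0)=(nx)\vee0$.
* **Nöbeling** [N]. The group of bounded functions from any set to $\mathbb Z$ is free.

**Lemma 4.** Let $\Gamma$ be a totally ordered abelian group and let $\gamma>0$. Suppose $(m+1)\delta>\gamma$ for every $\delta>0$. Then $\Gamma$ has a least positive element $\varepsilon$, and $[0,\gamma]=\{0,\varepsilon,\dots,k\varepsilon\}$ for some $k\le m$.

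*Proof.* If $[0,\gamma]$ contained $m+2$ distinct elements, their smallest consecutive difference $\delta$ would satisfy $(m+1)\delta\le\gamma$. So the interval has at most $m+1$ elements. Its least positive element $\varepsilon$ is the least positive element of $\Gamma$, and consecutive elements differ by $\varepsilon$. ∎

**Proof of Theorem A.** Consider the monoid of nonzero divisorial fractional ideals, with operation $(EF)_v$, ordered by reverse inclusion. Write it additively, and write $[F]$ for the element $F_v$.

Since $D$ is a $v$-domain, $[F]$ has inverse $[F^{-1}]$ whenever $F$ is finitely generated. Let $\Lambda$ be the group of differences $[F]-[G]$ with $F,G$ nonzero and finitely generated. Any two elements of $\Lambda$ can be written with the same $G$, and

$$([F]-[G])\wedge([F']-[G])=[F+F']-[G].$$

So $\Lambda$ is lattice-ordered. It contains $\operatorname{Inv}(D)$ as a subgroup. By Lorenzen's theorem, we may fix surjective lattice-group homomorphisms $\lambda_j:\Lambda\to\Gamma_j$ onto totally ordered groups, with trivial common kernel. Let $S$ be the set of indices $j$ for which $\Gamma_j$ has a least positive element $\varepsilon_j$.

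Let $I\in U_0(R)$ and take $C$ from Lemma 3. Put $\mathfrak c=C^{-1}$ and $c=[\mathfrak c]=-[C]\ge0$. Let $m$ be an exponent of $\mathfrak c$. Lemma 3 gives

$$-c\le[I(a)]\le c\qquad(a\in D).\tag{2}$$

*Claim 1. If $h\in\Lambda$, $h\ge0$ and $(m+1)h\le c$, then $h=0$.*

Let $\mathfrak h\subseteq D$ be the divisorial ideal representing $h$, so that $\mathfrak c\subseteq(\mathfrak h^{m+1})_v$. For nonzero $x\in\mathfrak h$ we have

$$x^m=(x^m-x^{2m})+x^{2m}\in(\mathfrak h^{m+1})_v,$$

that is, $m[x]\ge(m+1)h$. Sum these inequalities for nonzero $x_1,\dots,x_m\in\mathfrak h$ and cancel the factor $m$. This gives $[x_1\cdots x_m]\ge(m+1)h$. Therefore $\mathfrak h^m\subseteq(\mathfrak h^{m+1})_v$. So $mh\ge(m+1)h$, and $h=0$.

*Claim 2. For every $j$ and every $\delta>0$ in $\Gamma_j$, we have $(m+1)\delta>\lambda_j(c)$.*

Suppose not. Lift $\delta$ to $y\in\Lambda$, and put $z=y\wedge(c-my)$ and $h=z\vee0$. Then $\lambda_j(h)=\delta$, so $h\neq0$. On the other hand, $(m+1)z\le my+(c-my)=c$, so $(m+1)h\le c$. This contradicts Claim 1.

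Now apply Lemma 4 whenever $\lambda_j(c)>0$, and use (2). For $j\notin S$ we obtain $\lambda_j([I(a)])=0$. For $j\in S$ we obtain

$$\lambda_j([I(a)])=\varphi_I(j,a)\,\varepsilon_j,\qquad \varphi_I(j,a)\in\mathbb Z,\quad|\varphi_I(j,a)|\le m.$$

Thus $I\mapsto\varphi_I$ is a homomorphism from $U_0(R)$ to the group of bounded functions $S\times D\to\mathbb Z$. If $\varphi_I=0$, then $I(a)=D$ for all $a$, and $I=R$ by Lemma 1(c). By Nöbeling's theorem, $U_0(R)$ is a subgroup of a free abelian group, hence free. ∎

By Lemma 1(a), it follows that *for a $v$-domain $D$, the group $\operatorname{Inv}(\operatorname{Int}(D))$ is free if and only if $\operatorname{Inv}(D)$ is free.* In particular, it is free for every almost Dedekind domain, since $\operatorname{Inv}(D)$ is then free [S4, Theorem 5.1 and Proposition 5.3].

**Example 5.** *Every torsion-free abelian group $H$ embeds in $\mathcal P(D)$ for some one-dimensional, local, integrally closed domain $D$.* We use a pullback of the kind studied in [CGH].

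Let $k$ be the quotient field of the group ring $\mathbb F_2[H]$. Put $O=k[[t]]$ and $D=\mathbb F_2+tO$. The field $k$ is a directed union of purely transcendental extensions of $\mathbb F_2$, so $\mathbb F_2$ is algebraically closed in $k$. Hence the one-dimensional local domain $D$ is integrally closed.

The module $N=(X^2-X)O[X]$ lies in $R$. For $u\in k^\times$, put

$$f_u=1+(u-1)X,\qquad I_u=f_uR+N.$$

The polynomials $f_u$ and $X^2-X$ are comaximal in $k[X]$, so $f_uN+N^2=N$. Also $f_uf_w-f_{uw}\in N$, since this polynomial vanishes at $0$ and $1$. Hence $I_uI_w=I_{uw}$.

We have $I_1=R$, $I_u(0)=D$ and $I_u(1)=uD$. Since $uD=D$ only for $u=1$, the map $u\mapsto I_u$ embeds $k^\times$, and hence $H$, in $U_0(R)$. For $H=\mathbb Q$, the group $\mathcal P(D)$ is not free.

## 4. The rank

In this section and the next, $D$ is a P-domain. Put $\mathcal A=\mathcal A(D)$ and $\kappa=|\mathcal A|$. The powers of a member of $\mathcal A$ are distinct members of $\mathcal A$, so $\kappa$ is zero or infinite.

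A P-domain is a $v$-domain. Indeed, let $F\neq0$ be finitely generated, and suppose $xFF^{-1}\subseteq D$ with $x\notin D$. A prime $P$ minimal over $(D:_Dx)$ then contains $FF^{-1}$. This is impossible because $FD_P$ is principal. So Theorem A and Lemma 3 apply.

**Lemma 6.**

(a) If $C\supseteq D$ is a finitely generated fractional ideal and $C^{-1}$ is periodic, then $C$ is invertible.

(b) If $\mathfrak a\in\mathcal A$ and $M\in V(\mathfrak a)$, then $D_M$ is a valuation domain with principal maximal ideal, and $\mathfrak aD_M=M^kD_M$ for some $k\geq1$.

(c) Every finitely generated proper ideal containing a member of $\mathcal A$ belongs to $\mathcal A$.

*Proof.* (a) Let $c_1,\dots,c_r$ generate $C$, so that $C^{-1}=\bigcap_i(D:_Dc_i)$. A maximal ideal $M\supseteq C^{-1}$ contains some $(D:_Dc_i)$. That ideal is periodic, so $M$ is minimal over it by Lemma 2(b). Thus $D_M$ is a valuation domain. At every other maximal ideal, $CD_M=D_M$. So $C$ is finitely generated and locally principal.

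(b) The preceding argument, with $C=\mathfrak a^{-1}$, shows that $D_M$ is a valuation domain. Let $\nu$ be its valuation, $\gamma$ the value of a generator of $\mathfrak aD_M$, and $m$ an exponent of $\mathfrak a$. Every positive value is $\nu(x)$ for some $x\in M$. Since $x^m(1-x^m)\in\mathfrak a$, we have $m\nu(x)\ge\gamma$. Now apply Lemma 4.

(c) Such an ideal is periodic, and it is locally principal by (b). ∎

**Lemma 7.** If $\mathfrak a\in\mathcal A$, then $|D/\mathfrak a|\le\kappa$.

*Proof.* Put $A=D/\mathfrak a$. By Lemma 6(c), $A$ has at most $\kappa$ principal ideals, hence at most $\kappa$ idempotents.

For each $\mu\in\mathbb Z[X]$ and each principal ideal $\mathfrak b$ of $A$, choose one $y\in A$ with $\mu(y)A=\mathfrak b$, if there is one. Let $A_0$ be the subring generated by the chosen elements and all the idempotents. Then $|A_0|\le\kappa$. We show that $A_0=A$.

Let $M$ be a maximal ideal of $A$. By Lemma 6(b), $MA_M$ is principal and nilpotent. Taking $\mu=X$ shows that $A_0$ contains a generator $\pi$ of $MA_M$.

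Next choose $y\in A$ whose residue generates the finite field $A/M$ over its prime field, and let $\mu\in\mathbb Z[X]$ lift its minimal polynomial. There is $y'\in A_0$ with $\mu(y')A=\mu(y)A\subseteq M$. The residue of $y'$ has the same minimal polynomial, so $A_0\to A/M$ is onto. Expanding in powers of $\pi$ shows that $A_0\to A_M$ is onto.

Let $z\in A$. For each $M$ there are therefore $z_M\in A_0$ and $e_M\in A\setminus M$ with $e_M(z-z_M)=0$. By periodicity, we may replace $e_M$ by a power that is idempotent. Finitely many of these idempotents, say $e_1,\dots,e_r$, generate the unit ideal, so $\prod_i(1-e_i)=0$. With $z_i$ the corresponding elements of $A_0$, we get

$$z=\sum_i z_ie_i\prod_{j<i}(1-e_j)\in A_0.\qquad∎$$

**Lemma 8.** Let $\mathfrak a\subseteq D$ be invertible. Let $e\in R$ satisfy $e(0)=0$ and $e(a)^2-e(a)\in\mathfrak a$ for all $a\in D$. Then $\mathfrak aR+(1-e)R\in U_0(R)$.

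*Proof.* We have $\mathfrak a^{-1}e(1-e)\subseteq R$, so $e(1-e)\in\mathfrak aR$. Therefore

$$(\mathfrak aR+(1-e)R)(\mathfrak aR+eR)=\mathfrak aR.$$

So the first factor is invertible. It contains a nonzero constant, and its value at $0$ is $D$. ∎

**Proof of Theorem B.** By Lemma 1(b) and Theorem A, it suffices to show that the free group $U_0(R)$ has rank $\kappa$.

*Step 1: upper bound on the cardinality.* Let $I\in U_0(R)$ with $I\ne R$, and take $C$ from Lemma 3. Then $C\neq D$, since otherwise both $I$ and $I^{-1}$ would lie in $R$. By Lemma 6(a), $C=\mathfrak c^{-1}$ with $\mathfrak c\in\mathcal A$. This settles the case $\kappa=0$, so assume $\kappa$ is infinite.

Since $\mathfrak cI^{-1}\subseteq R$, we have $\mathfrak cR\subseteq I$. Hence $I$ is determined by $\mathfrak c$ and by the classes of finitely many generators in $\mathfrak c^{-1}[X]/\mathfrak c[X]$. The module $\mathfrak c^{-1}/\mathfrak c$ is finitely generated over $D/\mathfrak c^2$, so it has at most $\kappa$ elements by Lemma 7. Thus $|U_0(R)|\le\kappa$.

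*Step 2: lower bound on the cardinality.* Let $\mathfrak a\in\mathcal A$ have exponent $m$. Lemma 8 with $e=X^m$ gives $I\in U_0(R)$ with $I(1)=\mathfrak a$. So the image of evaluation at $1$ contains $\mathcal A$, and $|U_0(R)|=\kappa$.

A free abelian group of infinite rank has rank equal to its cardinality. It remains to show that the rank is infinite.

*Step 3: the rank is infinite.* Fix $\mathfrak a\in\mathcal A$, and suppose first that $V(\mathfrak a)$ is infinite. Given distinct $M_1,\dots,M_r\in V(\mathfrak a)$, choose $x_i\in M_i$ outside the other $M_j$. The ideals $\mathfrak a+x_iD$ belong to $\mathcal A$ by Lemma 6(c). Localizing at the $M_j$ shows that they are independent in $\operatorname{Inv}(D)$. By Step 2, the rank of $U_0(R)$ is at least $r$, for every $r$.

Suppose now that $V(\mathfrak a)$ is finite, and fix $M\in V(\mathfrak a)$. By the Chinese remainder theorem, choose $\pi\in D$ that generates $MD_M$ and lies in no other member of $V(\mathfrak a)$. Then $M=\mathfrak a+\pi D$, so $M$ is invertible. Choose $t\in M^{-1}$ with $tD_M=\pi^{-1}D_M$, and put

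$$q=|D/M|,\qquad F=t(X^q-X)\in R.$$

If $aD_M=\pi^jD_M$ with $j\geq1$, then $F(a)D_M=\pi^{j-1}D_M$.

Let $F_k\in R$ be the $k$-th iterate of $F$. By Lemma 8,

$$I_k=MR+(1-F_k^{\,q-1})R\in U_0(R)\qquad(k\ge1).$$

We have $I_k(\pi^k)=M$, and $I_k(\pi^j)=D$ for $j>k$. Evaluating a relation $I_1^{n_1}\cdots I_k^{n_k}=R$ at $\pi^k$ therefore gives $n_k=0$. Hence the $I_k$ are independent. ∎

## 5. When formula (1) holds

For a P-domain $D$, put

$$\Omega=\{M\in\operatorname{Max}(D):R\not\subseteq D_M[X]\},\qquad \mathcal M=\{M\in\operatorname{Max}(D):\operatorname{Int}(D_M)\ne D_M[X]\}.$$

Give $\Omega$ the inverse topology, whose basic open sets are $V(\mathfrak b)\cap\Omega$ with $\mathfrak b$ finitely generated. Let $\beta$ be the number of nonempty compact open subsets of $\Omega$.

**Theorem 9.** Let $D$ be a P-domain.

(a) The rank of $\mathcal P(D)$ is $\aleph_0\cdot\beta$.

(b) The two groups in (1) are isomorphic if and only if $\aleph_0\cdot\beta=\aleph_0\cdot|\mathcal M|$.

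(c) Suppose $\Omega=\mathcal M$. If $\Omega$ is scattered, then (1) holds. The converse is true when $D$ is countable.

If $RD_M=\operatorname{Int}(D_M)$ for all $M$, then $\Omega=\mathcal M$. Since subspaces of scattered spaces are scattered, (c) contains [S1, Corollary 7.6].

*Proof.* (a) We first show that $\Omega=\bigcup_{\mathfrak a\in\mathcal A}V(\mathfrak a)$. If $\mathfrak a\in\mathcal A$ has exponent $m$ and $M\supseteq\mathfrak a$, then $\mathfrak a^{-1}(X^{2m}-X^m)$ lies in $R$ but not in $D_M[X]$. Conversely, let $f\in R\setminus D_M[X]$, and let $C$ be generated by $1$ and the coefficients of $f$. Then $C^{-1}\subseteq M$, and $C^{-1}\in\mathcal A$ by Lemmas 2(c) and 6(a).

Inside $V(\mathfrak a)$, the complement of $V(x)$ is $V(1-x^m)$. So the inverse and Zariski topologies agree on $V(\mathfrak a)$, and this space is compact Hausdorff. By Lemma 6(c), the sets $V(\mathfrak a)$ with $\mathfrak a\in\mathcal A$ form a basis of $\Omega$. They are closed under finite unions. Thus $\Omega$ is locally compact Hausdorff, and these sets are exactly its nonempty compact open subsets. In particular, $\aleph_0\beta\le\kappa$.

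For the reverse inequality, fix $\mathfrak a\in\mathcal A$ and let $\mathfrak b\in\mathcal A$ satisfy $V(\mathfrak b)=V(\mathfrak a)$. By Lemma 6(b), at each $M\in V(\mathfrak a)$ there are $r,s\ge1$ with $\mathfrak a^rD_M=\mathfrak b^sD_M$. By finite generation, this equality persists in a neighbourhood of $M$. So $M\mapsto r/s$ is a locally constant function $V(\mathfrak a)\to\mathbb Q$, and it determines $\mathfrak b$. By compactness, there are at most $\aleph_0\beta$ such functions. There are $\beta$ possible sets $V(\mathfrak a)$, so $\kappa\le\aleph_0\beta$.

(b) Apply (a) to $D_M$. The free group $\mathcal P(D_M)$ has rank $\aleph_0$ if $M\in\mathcal M$, and rank $0$ otherwise.

(c) Choose a compact open neighbourhood of each point of $\Omega$. For each ordered pair of distinct points, also choose a compact open set containing the first but not the second. By compactness, every compact open set is a finite union of finite intersections of the chosen sets. Hence $\beta\le\aleph_0|\Omega|$.

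If $\Omega$ is scattered, each point has a compact open neighbourhood in which it is the unique point of maximal Cantor–Bendixson rank. Then $|\Omega|\le\beta$, and (b) gives (1).

If $D$ is countable, then $\beta\le\aleph_0$, so (1) forces $\Omega=\mathcal M$ to be countable. A countable locally compact Hausdorff space is scattered, by Baire's theorem. ∎

**Example 10.** Let $L$ be generated over $\mathbb Q$ by the square roots of all primes congruent to $1$ modulo $8$. Let $D$ be the integral closure of $\mathbb Z_{(2)}$ in $L$. The prime $2$ splits completely in every finite subextension. So $D$ has $2^{\aleph_0}$ maximal ideals, and each $D_M$ is a discrete valuation ring with completion $\mathbb Z_2$.

The polynomials $\binom Xn$ lie in $\operatorname{Int}(D)$ and form a basis of every $\operatorname{Int}(D_M)$. Thus $D$ is almost Dedekind and $\operatorname{Int}(D)D_M=\operatorname{Int}(D_M)$ for all $M$. Since $D$ is countable and $2D\in\mathcal A(D)$, Theorem B gives $\mathcal P(D)\cong\mathbb Z^{(\aleph_0)}$. The right side of (1), however, has rank $2^{\aleph_0}$.

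**Remark.** Maximal ideals of height greater than one can contribute to $\mathcal P(D)$. For the two-dimensional valuation domain $D=\mathbb Z_{(2)}+t\mathbb Q[[t]]$, we have $\mathcal A(D)=\{2^kD:k\geq1\}$, so $\mathcal P(D)$ has rank $\aleph_0$. The restriction to height one in Proposition 4.9 of the May 2022 version of [S1] is therefore incorrect.

## 6. The local–global theorem

Now $D$ is an arbitrary domain. We use the following standard facts.

Let $T$ be a flat overring. By [Ri], $(D:_Dt)T=T$ for all $t\in T$. A prime $P$ survives in $T$ if and only if $T\subseteq D_P$, and these rings $D_P$ are the localizations of $T$ at its primes. Consequently, if $T'$ is another flat overring, $TT'$ is the intersection of the $D_P$ with $P$ surviving in both. Also $R\subseteq\operatorname{Int}(D_P)$ for every $P$ [CC, §I.2], so $RT\subseteq\operatorname{Int}(T)$.

The equalities $(D:_Dt)T=T$ let us clear denominators:

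> $(*)$ If $N\subseteq K[X]$ is a $D$-submodule and $E\subseteq NT$ is finite, there is a finitely generated ideal $\mathfrak s$ of $D$ with $\mathfrak sT=T$ and $\mathfrak sE\subseteq N$.

Finitely many such requirements can be met at once by multiplying the ideals $\mathfrak s$.

Seminormality passes to localizations. For a seminormal domain $A$, the map $\operatorname{Pic}(A)\to\operatorname{Pic}(A[X])$ is an isomorphism (Traverso's theorem, in the generality of [GH]). By Lemma 1(b), $U_0(A[X])$ is then trivial.

**Proof of Theorem C.**

*Step 1: $RT=\operatorname{Int}(T)$.* Let $f\in\operatorname{Int}(T)$ have degree at most $n$, and let $T'\ne T$ belong to $\Theta$. If $P$ survives in both, then $\mathfrak d_n\not\subseteq P$ by (i) and Lemma 2(b). So $f\in D_P[X]$ by Lemma 2(c). Hence $f\in (TT')[X]=T'[X]\,T$.

By local finiteness, $f\in T'[X]$ for all but finitely many $T'$. So $(*)$ gives one ideal $\mathfrak s$ with $\mathfrak sT=T$ and $\mathfrak sf\subseteq T'[X]$ for all $T'\ne T$. Then $\mathfrak sf(D)$ lies in every member of $\Theta$, so $\mathfrak sf\subseteq R$. Therefore $f\in\mathfrak sfT\subseteq RT$.

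*Step 2: the map is well defined and injective.* Under our identification, the map sends $I\in U_0(R)$ to $(IT)_{T\in\Theta}$. For almost all $T$, fixed finite generating sets of $I$ and $I^{-1}$ lie in $T[X]$, and then $IT=RT$. So the image lies in the direct sum.

If $IT=RT$ for all $T$, then $I$ and $I^{-1}$ lie in $\bigcap_T\operatorname{Int}(T)\subseteq R$. Hence $I=R$.

*Step 3: surjectivity.* Fix $T\in\Theta$ and $J\in U_0(RT)$. It suffices to find $I\in U_0(R)$ with $IT=J$ and $IT'=RT'$ for all $T'\ne T$.

Choose finitely many $f_i\in J$ and $g_i\in J^{-1}$ with $\sum f_ig_i=1$. The $f_i$ then generate $J$. By $(*)$, choose a finitely generated $\mathfrak s$ with

$$\mathfrak sT=T,\qquad\mathfrak sf_ig_j\subseteq R,\qquad \mathfrak sf_i(0)\subseteq D,\qquad\mathfrak sg_i(0)\subseteq D.$$

We claim:

> $(\dagger)$ If $\mathfrak s\not\subseteq P$, the ring $D/P$ is infinite, and $D_P$ is seminormal, then all $f_i$ and $g_i$ lie in $D_P[X]$.

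Let $n\geq1$ bound the degrees of the $f_ig_j$. Since $\mathfrak s\mathfrak d_n\not\subseteq P$, all $f_ig_j$ lie in $D_P[X]$. So $\sum f_iD_P[X]$ and $\sum g_iD_P[X]$ are mutually inverse. Their values at $0$ both lie in $D_P$, and hence equal $D_P$. Thus both ideals belong to the trivial group $U_0(D_P[X])$, proving $(\dagger)$.

By (i) and (ii), $(\dagger)$ applies to every prime surviving in both $T$ and some $T'\ne T$. Hence $f_i,g_i\in T'[X]\,T$. As in Step 1, we may shrink $\mathfrak s$, keeping its previous properties, so that

$$\mathfrak sf_i\subseteq T'[X]\quad\text{and}\quad\mathfrak sg_i\subseteq T'[X]\qquad\text{for all }T'\ne T.\tag{3}$$

Let $\mathfrak b\neq0$ be the ideal of elements of $D$ that multiply all $f_i$ and $g_i$ into $D[X]$. Put

$$W=\operatorname{Spec}(D)\setminus V(\mathfrak s),\qquad Z=W\cap V(\mathfrak b).$$

Thus $Z$ consists of the $P\in W$ for which some $f_i$ or $g_i$ is not in $D_P[X]$. Every prime surviving in $T$ lies in $W$. By (3), no prime of $Z$ survives in any $T'\ne T$.

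We show that $Z$ is Zariski closed. Let $P\in Z$ and let $Q\supsetneq P$ be prime. Then $D/P$ is infinite, so $D_P$ is not seminormal by $(\dagger)$. Hence $D_Q$ is not seminormal either. By (ii), $Q$ survives in some member of $\Theta$. Since $P$ survives in the same member, that member is $T$. Thus $Q\in W$, and so $Q\in Z$.

So $Z$ is stable under specialization. It is also the image of $\operatorname{Spec}\prod_k(D/\mathfrak b)[1/s_k]$, where the finitely many $s_k$ generate $\mathfrak s$. An image of a map of spectra that is stable under specialization is closed [St, Tag 00HY].

For nonzero $s\in\mathfrak s$, the fractional ideal $\sum f_iR[1/s]$ is invertible, with inverse $\sum g_iR[1/s]$. So the $f_i$ define an invertible sheaf of fractional ideals on the preimage of $W$ in $\operatorname{Spec}(R)$. Over $W\setminus Z$ it equals the structure sheaf. The open sets $W$ and $\operatorname{Spec}(D)\setminus Z$ cover $\operatorname{Spec}(D)$, so we may glue this sheaf to the structure sheaf over the second set. We obtain $I\in\operatorname{Inv}(R)$ with

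$$ID_P=\sum f_iRD_P\quad(P\in W),\qquad ID_P=RD_P\quad(P\notin Z).$$

Taking $P=0$ shows that $I\in U(R)$. The two formulas give $I(0)D_P=D_P$ for every $P$, so $I\in U_0(R)$. Localizing at the surviving primes gives $IT=J$, and $IT'=RT'$ for all $T'\neq T$. ∎

**Corollary 11.** Formula (1) holds for every seminormal Noetherian domain, of any dimension.

*Proof.* Let $\Theta$ consist of the localizations $D_P$ of depth one. Their intersection is $D$. The family is locally finite, because any such $P$ containing $x\ne0$ is an associated prime of $D/xD$. A maximal ideal $M$ can survive only in $D_M$, and (ii) is vacuous. So Theorem C applies.

If $P$ is not maximal, then $D_P$ has infinite residue field, so $\operatorname{Int}(D_P)=D_P[X]$ by Lemma 2. Thus $\mathcal P(D_P)=0$ by seminormality. Hence $\mathcal P(D)$ is the direct sum of the $\mathcal P(D_M)$ with $M$ maximal and $D_M$ of depth one. Applying this conclusion to $D_M$ shows that $\mathcal P(D_M)=0$ for the other maximal ideals. ∎

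**Example 12.** *Neither hypothesis of Theorem C can be omitted.*

For (i), take $\mathbb Z=\mathbb Z[1/3]\cap\mathbb Z[1/5]$. The pair consisting of $(2,1-X)\operatorname{Int}(\mathbb Z[1/3])$ and the unit ideal is not in the image of the extension map, since its two components differ after localization at $2\mathbb Z$.

For (ii), take $D=\mathbb Q[x^2,x^3,y]$ and its localizations at height-one primes. Their intersection is $D$, because $D$ is Cohen–Macaulay. All residue fields are infinite, so (i) holds and all the rings of integer-valued polynomials involved are polynomial rings. For $P=(x^2,x^3)$, consider the Schanuel ideal

$$J=(1+xX/y,\;x^2)D_P[X].$$

It lies in $U_0(D_P[X])$, with inverse $(1-xX/y,\;x^2)D_P[X]$.

Suppose $J=ID_P$ with $I\in U_0(D[X])$. Since $U_0(\mathbb Q[x,y][X])$ is trivial, $I\subseteq\mathbb Q[x,y][X]$. Choose $f\in I$ with $f(0)=1$. As $f\in J$, we have $f\equiv(1+xX/y)u$ modulo $x^2$, for some $u\in\mathbb Q(y)[X]$ with $u(0)=1$. The coefficient of $xX$ in $f$ is therefore $1/y$, a contradiction.
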